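\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Dh}{\mathcal{D}}

\begin{document}

\title[From $\Z/5\Z$ to $\Dh_5$ on K3 surfaces]{From $\Z/5\Z$ to the dihedral group $\Dh_5$ on K3 surfaces: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J28, 14J50}
\keywords{K3 surfaces, symplectic automorphisms, dihedral groups, cyclic covers.}

\begin{abstract}
We give a direct proof of Garbagnati's theorem that a symplectic automorphism of order five of a K3 surface $X$ lies in a symplectic dihedral group of order ten. The resolved quotient of $X$ contains four chains of rational curves. One explicit reflection exchanges them in pairs, and the corresponding involution lifts to $X$. The proof uses no classification of groups or lattices and no uniqueness theorem for actions on the K3 lattice. We then recover the isometry between the coinvariant lattice and the lattice of Griess and Lam.
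\end{abstract}

\maketitle

\section{Introduction}

The finite groups which act on a complex K3 surface preserving its holomorphic two form were determined by Nikulin \cite{Ni} in the abelian case, and by Mukai \cite{Mu} and Xiao \cite{Xi} in general. Sometimes the presence of one of these groups forces the presence of a larger one. In \cite{Ga} Garbagnati proved that $\Z/5\Z$ acts symplectically on a K3 surface $X$ if and only if the dihedral group $\Dh_5$ of order ten does, and that the two groups have the same coinvariant lattice $\Omega_G:=(H^2(X,\Z)^G)^{\perp}$.

The proof in \cite{Ga} compares the theories of the two groups. It needs Xiao's description of the quotients by $\Dh_5$, the uniqueness theorem for primitive embeddings of \cite{Ni2}, the uniqueness of the action of each group on the K3 lattice (\cite{Ni}, \cite{Wh}), and Nikulin's criterion for the existence of an action. A second proof, in \cite{Ga2}, uses explicit elliptic fibrations, and still depends on the uniqueness of the action to reach an arbitrary $X$. The result is also contained in Hashimoto's classification \cite{Ha}, which is based on the Niemeier lattices and on computer calculations. In all these approaches the automorphisms are finally provided by the Torelli theorem.

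The purpose of this note is to show that the classification and uniqueness results can all be dropped, if the Torelli theorem is applied to the resolved quotient $Y$ of $X$ by the automorphism $\sigma$ of order five. The surface $X$ may contain no curves at all, but $Y$ always contains four chains of four rational curves, and the required isometry can be written in terms of them. It exchanges the chains in pairs and fixes every class orthogonal to them. The resulting involution of $Y$ reverses the monodromy of the cyclic cover, so it lifts to an involution of $X$ which inverts $\sigma$.

The ingredients are classical. The $5$-divisible class supported on the four chains is due to Nikulin \cite[Section 7]{Ni}, and we derive it again in the form we need. The idea of exchanging two configurations of roots by an involution obtained from the Torelli theorem is Morrison's \cite[Theorem 5.7]{Mo}, who used two copies of $E_8$. The reflections in copies of $E_8(2)$ are the involutions studied in \cite{GL}. What seems to be new is the observation that Nikulin's class and the differences of the chains span such a copy (up to sign), and that this proves the theorem.

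In {\it Section} \ref{sec: main} we prove the main result, Theorem \ref{thm: main}, for all complex K3 surfaces, projective or not. That section does not depend on the later ones. The general criterion for pairs of groups through which \cite{Ga} reaches the result is neither used nor reproved. In {\it Section} \ref{sec: lattice} we identify $\Omega_{\Dh_5}$ with the lattice of \cite{GL}, a result also due to \cite{Ga}, without computing a basis. In {\it Section} \ref{sec: example} we illustrate the construction on quartic surfaces.

\section{Symplectic automorphisms of order five}\label{sec: main}

\begin{definition}
An automorphism of a K3 surface $S$ is {\it symplectic} if it fixes a generator $\omega_S$ of $H^{2,0}(S)$. An isometry of $H^2(S,\Z)$ is a {\it Hodge isometry} if it respects the Hodge decomposition, and is {\it effective} if it sends some K\"ahler class to a K\"ahler class.
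\end{definition}

Every K3 surface is simply connected and K\"ahler. Its {\it positive cone} is the component of $\{x\in H^{1,1}(S,\R): x^2>0\}$ which contains the K\"ahler classes. We use the following standard facts.

\begin{theorem}\label{thm: standard}
Let $S$ be a K3 surface.
\begin{enumerate}
\item[(a)] {\rm (Riemann--Roch)} If $d$ is an integral $(1,1)$-class with $d^2=-2$, then $d$ or $-d$ is the class of an effective divisor.
\item[(b)] {\rm (\cite[Chapter 8, Theorem 5.2]{Hu})} A class in the positive cone is K\"ahler if it has positive intersection with every smooth rational curve.
\item[(c)] {\rm (Torelli; \cite{BR}, \cite[Chapter 7, Theorem 5.3]{Hu})} Every effective Hodge isometry of $H^2(S,\Z)$ is induced by a unique automorphism of $S$.
\end{enumerate}
\end{theorem}

For a lattice $N$, we write $N^\vee$ for its dual and $N(m)$ for $N$ with the form multiplied by $m$. Discriminants are taken in absolute value.

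From now on $\sigma$ is a symplectic automorphism of order five of a K3 surface $X$, and $\zeta=e^{2\pi i/5}$. Near a fixed point $\sigma$ is linearizable and has determinant one. So the point is isolated, and the eigenvalues are $\zeta^{\pm1}$ or $\zeta^{\pm2}$. Let $n_1$ and $n_2$ be the numbers of points of the two types. The holomorphic Lefschetz formula reads
$$2=\frac{n_1}{2-\zeta-\zeta^{-1}}+\frac{n_2}{2-\zeta^2-\zeta^{-2}}
=n_1\frac{5+\sqrt5}{10}+n_2\frac{5-\sqrt5}{10},$$
so $n_1=n_2=2$. We order the two eigendirections in opposite ways at the two points of each type. Then the fixed points can be called $p_k$, $k\in\{\pm1,\pm2\}$, in such a way that in local coordinates at $p_k$
\begin{equation}\label{eq: local}
\sigma^k(u,v)=(\zeta u,\zeta^{-1}v).
\end{equation}

Let $Y$ be the minimal resolution of $X/\sigma$. It is a K3 surface, with two form $\omega_Y$ induced by $\omega_X$ (see \cite{Ni}). The image of $p_k$ is the $A_4$ singularity $xy=z^5$, where $(x,y,z)=(u^5,v^5,uv)$. It is resolved by a chain of $(-2)$-curves $C_{k,1},\dots,C_{k,4}$, numbered so that $u^5$ vanishes to order $j$ along $C_{k,j}$.

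\begin{definition}
Let $E\subset Y$ be the union of the sixteen curves $C_{k,j}$, let $Y^\circ=Y\setminus E$, and let $X^\circ$ be the complement of the fixed points in $X$. The monodromy of the unramified cover $X^\circ\to Y^\circ$ is denoted by $\chi\in H^1(Y^\circ,\Z/5\Z)$: a loop $\gamma$ lifts to a path from a point $q$ to $\sigma^{\chi(\gamma)}(q)$.
\end{definition}

\begin{proposition}\label{prop: cover}
Let $\gamma_{k,j}$ be a small positively oriented loop around $C_{k,j}$. Then $\chi$ is the only class in $H^1(Y^\circ,\Z/5\Z)$ with $\chi(\gamma_{k,j})=kj$ for all $k,j$. Moreover
$$w:=\frac15\sum_{k,j}kj\,C_{k,j}\ \in H^2(Y,\Z).$$
\end{proposition}

\begin{proof}
Along $\gamma_{k,j}$ the function $u^5$ winds $j$ times around $0$, so along a lift $u$ gets multiplied by $\zeta^j$. By \eqref{eq: local}, $\chi(\gamma_{k,j})=kj$. With coefficients in $\Z/5\Z$, the sequence of the pair $(Y,Y^\circ)$ and the duality $H^2(Y,Y^\circ)\simeq H_2(E)$ give the exact sequence
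$$0=H^1(Y)\longrightarrow H^1(Y^\circ)\stackrel{\delta}{\longrightarrow}H_2(E)\longrightarrow H^2(Y),
\qquad \delta(\psi)=\sum_{k,j}\psi(\gamma_{k,j})\,C_{k,j}.$$
The injectivity of $\delta$ gives the uniqueness. The image of $\delta(\chi)$ in $H^2(Y,\Z/5\Z)$ is zero, which means that $w$ is integral.
\end{proof}

\begin{proposition}\label{prop: reflection}
There is an isometry $\tau$ of $H^2(Y,\Z)$, of order two, which sends each $C_{k,j}$ to $C_{-k,j}$ and fixes every class orthogonal to these curves.
\end{proposition}

\begin{proof}
The eight differences $D_{k,j}=C_{k,j}-C_{-k,j}$, $k=1,2$, span a copy of $A_4(-2)^{\oplus2}$, of discriminant $2^8\cdot5^2$. Adding to it
$$w=\frac15\sum_{j=1}^4 j\,(D_{1,j}+2D_{2,j})$$
we get an overlattice $N\subset H^2(Y,\Z)$ of index five, hence of discriminant $2^8$. We have
$$w\cdot D_{k,j}=0\quad(j\le3),\qquad w\cdot D_{k,4}=-2k,\qquad w^2=-8,$$
so all the products in $N$ are even. Thus $N(\frac12)$ is integral and unimodular, that is, $N^\vee=\frac12N$.

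The orthogonal projection $x_N$ on $N\otimes\Q$ of a class $x\in H^2(Y,\Z)$ lies in $N^\vee$. Hence the reflection $\tau(x)=x-2x_N$ preserves $H^2(Y,\Z)$. It changes the sign of $C_{k,j}-C_{-k,j}$. It fixes $C_{k,j}+C_{-k,j}$ and the classes orthogonal to the sixteen curves, since these are orthogonal to $N$.
\end{proof}

\begin{proposition}\label{prop: involution}
The isometry $\tau$ is induced by a symplectic involution $t$ of $Y$, and $t(C_{k,j})=C_{-k,j}$.
\end{proposition}

\begin{proof}
Since $\omega_Y$ is orthogonal to every curve, $\tau$ fixes $\omega_Y$ and is a Hodge isometry. Let $\kappa$ be a K\"ahler class. We show that $\tau(\kappa)$ is K\"ahler.

Let $h=\kappa+\sum a_{k,j}C_{k,j}$ be the projection of $\kappa$ orthogonal to the sixteen curves. The inverse of the Cartan matrix of $A_4$ has positive entries, so $a_{k,j}>0$. Hence $h\cdot\Gamma\geq0$ for every irreducible curve $\Gamma$, with equality only if $\Gamma\subset E$. Moreover $h^2=h\cdot\kappa>0$, so $h$ is in the positive cone. As $\tau(h)=h$, this cone is preserved by $\tau$.

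Let $\Gamma$ be a smooth rational curve. If $\Gamma\subset E$, then $\tau(\Gamma)$ is the class of a curve. Otherwise $h\cdot\tau(\Gamma)=h\cdot\Gamma>0$, so $-\tau(\Gamma)$ is not effective, and $\tau(\Gamma)$ is effective by Theorem \ref{thm: standard}(a). In both cases $\tau(\kappa)\cdot\Gamma=\kappa\cdot\tau(\Gamma)>0$. By (b), $\tau(\kappa)$ is K\"ahler. By (c), $\tau=t^*$ for an automorphism $t$, and $t^2=1$ by the uniqueness in (c). The last assertion holds because an irreducible curve of negative square is determined by its class.
\end{proof}

\begin{theorem}\label{thm: main}
For every symplectic automorphism $\sigma$ of order five of a K3 surface $X$ there is a symplectic involution $\iota$ of $X$ such that $\iota\sigma\iota=\sigma^{-1}$ and $\iota^*$ is the identity on $H^2(X,\Z)^\sigma$. In particular $\Z/5\Z$ acts faithfully and symplectically on a K3 surface if and only if $\Dh_5$ does.
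\end{theorem}

\begin{proof}
The involution $t$ preserves $Y^\circ$ and sends $\gamma_{k,j}$ to a loop homologous to $\gamma_{-k,j}$. By Proposition \ref{prop: cover}, $t^*\chi=-\chi$. So $t$ preserves the kernel of $\chi$ and lifts to a biholomorphic map $\iota$ of $X^\circ$, which satisfies $\iota\sigma\iota^{-1}=\sigma^{-1}$. The square $\iota^2$ covers the identity, so it belongs to $\langle\sigma\rangle$. It also commutes with $\iota$, so it equals its own inverse, and $\iota^2=1$.

Since $t$ permutes the four chains, it descends to a homeomorphism of $X/\sigma$. Each $p_k$ is the only point of $X$ over its image, so $\iota$ extends continuously by $\iota(p_k)=p_{-k}$. The extension is holomorphic by Riemann's extension theorem, and it is symplectic because $t$ is. Thus $\langle\sigma,\iota\rangle\simeq\Dh_5$ acts symplectically on $X$.

Finally consider the maps
\begin{equation}\label{eq: rho}
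H^2(Y,\Z)\longrightarrow H^2(Y^\circ,\Z)\longrightarrow H^2(X^\circ,\Z)^\sigma=H^2(X,\Z)^\sigma
\end{equation}
and their composition $\rho$. The first map is onto, since $H^3(Y,Y^\circ;\Z)\simeq H_1(E,\Z)=0$, and its kernel is the lattice $R$ spanned by the $C_{k,j}$. The second is an isomorphism over $\Q$. As $\iota^*\rho=\rho\tau$ and $\tau$ is the identity modulo $R\otimes\Q$, the map $\iota^*$ is the identity on $H^2(X,\Z)^\sigma$.

The converse implication in the last assertion is just the inclusion $\Z/5\Z\subset\Dh_5$.
\end{proof}

\section{The lattice $\Omega_{\Z/5\Z}=\Omega_{\Dh_5}$}\label{sec: lattice}

Put $\Lambda=H^2(X,\Z)$, $T=\Lambda^\sigma$ and $L=T^\perp$. To identify $L$ we need two further results, both of which are also used in \cite[Section 3]{Ga}.

\begin{theorem}\label{thm: E8}
{\rm (\cite{Ni}, \cite{Mo}; see \cite[Section 1]{vGS})} The classes on which a symplectic involution of a K3 surface acts as $-1$ form a lattice isometric to $E_8(-2)$.
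\end{theorem}

\begin{theorem}\label{thm: GL}
{\rm (\cite[Main Theorem and Table 1]{GL})} Up to isometry there is exactly one positive definite integral lattice without vectors of square $2$ which is the sum of two copies of $E_8(2)$ whose reflections generate a dihedral group of order ten. It is called $DIH_{10}(16)$.
\end{theorem}

Here the reflection in a sublattice is $-1$ on it and $1$ on its orthogonal complement. The rank and the discriminant of $L$ are known (\cite{Ni}, \cite{GS}). For completeness we read them off \eqref{eq: rho}, by a standard argument.

\begin{proposition}\label{prop: L}
The lattice $L$ has rank $16$ and discriminant $5^4$, and $L=(1-\sigma^*)\Lambda$. It is negative definite and has no vectors of square $-2$.
\end{proposition}

\begin{proof}
The surface $X^\circ$ is simply connected, $H^2(\Z/5\Z,\Z)=\Z/5\Z$ and $H^3(\Z/5\Z,\Z)=0$. By the Cartan--Leray spectral sequence, the second map in \eqref{eq: rho} is onto and has kernel of order five. So $\rho$ is onto, and its kernel $M$ is a primitive sublattice containing $R\simeq A_4(-1)^{\oplus4}$ with index five. Hence $M^\perp$ has rank $6$ and discriminant $5^2$.

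Orthogonal projection identifies $H^2(Y,\Z)/M$ with $(M^\perp)^\vee$. The classes in $M^\perp\otimes\Q$ come from $X/\sigma$, so $\rho$ multiplies their products by five. Therefore $T\simeq(M^\perp)^\vee(5)$ has rank $6$ and discriminant $5^6/5^2$. As $\Lambda$ is unimodular, $L$ has rank $16$ and discriminant $5^4$.

The projection $\Lambda\to L^\vee$ is onto, so $(1-\sigma^*)L^\vee=(1-\sigma^*)\Lambda\subset L$. The characteristic polynomial of $\sigma^*$ on $L$ is $(x^4+x^3+x^2+x+1)^4$. So $(1-\sigma^*)L^\vee$ has index $5^4$ in $L^\vee$, and it must be $L$.

Finally $L$ is orthogonal to $\omega_X$ and to a $\sigma$-invariant K\"ahler class. So it is negative definite, and by Theorem \ref{thm: standard}(a) it has no vectors of square $-2$.
\end{proof}

\begin{corollary}\label{cor: GL}
For every group $\Dh_5=\langle\sigma,\iota\rangle$ of symplectic automorphisms of a K3 surface, $\Omega_{\Dh_5}=\Omega_{\langle\sigma\rangle}$ and $\Omega_{\Dh_5}(-1)\simeq DIH_{10}(16)$.
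\end{corollary}

\begin{proof}
Let $s_1=\iota^*$ and $s_2=(\sigma\iota)^*$, so that $s_1s_2=\sigma^*$. Let $F_i\simeq E_8(-2)$ be the sublattice of $\Lambda$ on which $s_i=-1$ (Theorem \ref{thm: E8}). From Proposition \ref{prop: L} and the identity
$$1-\sigma^*=(1-s_1)s_2+(1-s_2)$$
we get $L\subset F_1+F_2$. Since $L$ is primitive of rank $16$, equality holds. So $\Lambda^{\Dh_5}=(F_1+F_2)^\perp=T$ and $\Omega_{\Dh_5}=L$. The reflections of $L$ in $F_1$ and $F_2$ are $s_1$ and $s_2$, whose product has order five. Thus Theorem \ref{thm: GL} applies to $L(-1)$.
\end{proof}

\begin{remark}\label{rem: unique}
There is only one symplectic group $\Dh_5$ containing $\sigma$. Indeed, let $\iota'$ be a symplectic involution which inverts $\sigma$, and let $t'$ be the induced involution of $Y$. Then $\iota'$ permutes the two fixed points of each type. It fixes none of them, because $\Dh_5$ is not a subgroup of $SL_2(\C)$. As $t'^*\chi=-\chi$, Proposition \ref{prop: cover} gives $t'(C_{k,j})=C_{-k,j}$. By Corollary \ref{cor: GL} and \eqref{eq: rho}, $t'^*$ is the identity on $R^\perp$. So $t'^*=\tau$, hence $t'=t$ and $\iota'$ is one of the five lifts of $t$.
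\end{remark}

\section{Example: quartic surfaces}\label{sec: example}

In \cite[Section 4.1]{Ga} it is shown that the maps
$$\sigma=(x_0:\zeta^3x_1:\zeta x_2:\zeta^2x_3),\qquad \iota=(x_1:x_0:x_3:x_2)$$
generate a symplectic group $\Dh_5$ on the smooth quartics of the family
$$a(x_0^3x_2+x_1^3x_3)+bx_0^2x_1^2+c(x_0x_3^3+x_1x_2^3)+dx_0x_1x_2x_3+ex_2^2x_3^2=0.$$
The fixed points of $\sigma$ are the four coordinate points. The eigenvalues of $\sigma$ on the tangent plane are $\zeta^{\pm2}$ at $(1:0:0:0)$ and $(0:1:0:0)$, and $\zeta^{\pm1}$ at $(0:0:1:0)$ and $(0:0:0:1)$. These are therefore the pairs $p_{\pm2}$ and $p_{\pm1}$, and $\iota$ exchanges the two points of each pair. By Remark \ref{rem: unique}, the involution induced by $\iota$ on the resolved quotient acts on cohomology as the reflection $\tau$ of Proposition \ref{prop: reflection}.

\end{document}
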